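\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Her}{\mathrm{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\vec}[1]{{\bm{#1}}}
\newcommand{\inner}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\onorm}[1]{\| #1 \|_{\mathrm{op}}}
\newcommand{\fnorm}[1]{\| #1 \|_{\mathrm{F}}}
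\newcommand{\cnorm}[1]{|\!|\!| #1 |\!|\!|}
\allowdisplaybreaks

\begin{document}

\title[Submultiplicativity and uniform convexity of CHS norms]{Sharp submultiplicativity and uniform convexity of the complete homogeneous symmetric norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguilar, Ch\'avez, Garcia, and Vol\v{c}i\v{c} proved that each complete homogeneous symmetric polynomial of even degree induces a norm on the $n\times n$ complex matrices. We strengthen their theorem for every real order $p\geq 2$ and every $n\geq 2$. The smallest multiple of the norm that is submultiplicative is given by the factor $\binom{p}{p/2}^{2/p}$, and we find all extremal pairs. The triangle inequality holds with a quadratic remainder, whose best coefficient has order $1/p$ on Hermitian matrices and $1/p^2$ on all matrices, uniformly in $n$. We also give sharp upper and lower bounds in terms of singular values. This answers the questions of those authors about submultiplicativity and equivalence constants.
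\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $h_d$ be the complete homogeneous symmetric (CHS) polynomial of degree $d$, that is, the sum of all monomials of degree $d$. The main result of Aguilar, Ch\'avez, Garcia, and Vol\v{c}i\v{c} \cite{ACGV} says that, for even $d$, applying $h_d^{1/d}$ to the eigenvalues gives a norm on the Hermitian matrices, and that this norm has a natural extension to all complex matrices.

We improve this result in three ways. Positive definiteness is replaced by a sharp lower bound. The norm is made into a Banach algebra norm by the best possible scalar. The triangle inequality is replaced by a weak parallelogram law with a coefficient of the correct order. All three statements hold for real orders $p\geq2$, and the constants in them do not deteriorate with the dimension.

\subsection{Notation}
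We write $\M_n(\C)$ for the $n\times n$ complex matrices and $\Her_n(\C)$ for the Hermitian ones. The vectors of eigenvalues and of singular values of $A$ are $\vec{\lambda}(A)$ and $\vec{s}(A)$, and $\vec{s}(A)^2$ is the entrywise square. The operator and Frobenius norms are $\onorm{\cdot}$ and $\fnorm{\cdot}$. The Euclidean norm of a vector is $|\cdot|$, and $\norm{X}_p=(\E|X|^p)^{1/p}$ for a random variable $X$. Binomial coefficients are defined through the gamma function, and
\[
\beta_p=\binom{p}{p/2}=\frac{\Gamma(p+1)}{\Gamma(\frac p2+1)^2}=\frac1{2\pi}\int_0^{2\pi}|2\cos t|^p\,dt .
\]

A \emph{standard complex Gaussian vector} is one of the form $(\vec g+i\vec g')/\sqrt2$, where $\vec g,\vec g'$ are independent standard real Gaussian vectors. Its law is unitarily invariant. Throughout, $\vec z$ is such a vector in $\C^n$. The variables $\xi_j=|z_j|^2$ are then independent standard exponentials. For $A\in\M_n(\C)$, $\vec a\in\R^n$, and $p>0$, put
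\[
Q_A=\inner{A\vec z,\vec z}
\qquad\text{and}\qquad
\hh_p(\vec a)=\frac{\E|a_1\xi_1+\cdots+a_n\xi_n|^p}{\Gamma(p+1)} .
\]
Since $\E\xi_j^m=m!$, the multinomial theorem gives $\hh_d(\vec a)=h_d(\vec a)$ if $d$ is even, and also if $d$ is any positive integer and $\vec a$ has nonnegative entries.

\subsection{CHS norms}
For $p\geq1$, the \emph{CHS norm of order $p$} of $A\in\M_n(\C)$ is
\begin{equation}\label{eq:Def}
\cnorm{A}_p=\bigg(\frac{\E|Q_A|^p}{\Gamma(p+1)}\bigg)^{1/p}.
\end{equation}
It is a norm because $A\mapsto Q_A$ is linear and injective. For Hermitian $A$, diagonalization gives $\cnorm{A}_p^p=\hh_p(\vec\lambda(A))$. For general $A$, the Hermitian matrix $A_t=e^{it}A+e^{-it}A^*$ has $Q_{A_t}=2\Re(e^{it}Q_A)$, so
\begin{equation}\label{eq:Average}
|Q_A|^p=\frac{1}{2\pi\beta_p}\int_0^{2\pi}|Q_{A_t}|^p\,dt .
\end{equation}
The expectation of \eqref{eq:Average} is the integral formula used in \cite{ACGV} to pass from $\Her_n(\C)$ to $\M_n(\C)$. Hence \eqref{eq:Def} is the norm of \cite{ACGV} when $p$ is even.

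This description is not new. Up to a factor depending on $n$ and $p$, \eqref{eq:Def} is the $L^p$ norm of the quadratic form of $A$ on the unit sphere. Such norms were considered by Bhatia and Holbrook \cite{BH} and related to CHS polynomials by Issa, Mourad, and Abbas \cite{IMA}. Real orders were treated by Ch\'avez, Garcia, and Hurley \cite{CGH1,CGH2} and by Bouthat \cite{Bouthat}; see the survey \cite{BCG}.

\subsection{Main results}
The first theorem quantifies positive definiteness.

\begin{theorem}\label{Theorem:Singular}
For real $p\geq2$ and $A\in\M_n(\C)$,
\begin{equation}\label{eq:Singular}
\beta_p^{-1}\,\hh_{p/2}\big(\vec s(A)^2\big)\ \leq\ \cnorm{A}_p^p\ \leq\ \hh_p\big(\vec s(A)\big).
\end{equation}
The first inequality is an equality if and only if $A^2=0$ (when $p>2$) or $\tr A=0$ (when $p=2$). The second is an equality if $A$ is positive semidefinite. In particular,
\begin{equation}\label{eq:Operator}
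\beta_p^{-1/p}\onorm{A}\ \leq\ \cnorm{A}_p\ \leq\ \binom{n+p-1}{p}^{1/p}\onorm{A},
\end{equation}
and both constants are attained for every $n\geq2$.
\end{theorem}

The bounds \eqref{eq:Operator} solve \cite[Problem~2]{ACGV}. The sharp scalar inequalities of Hunter \cite{Hunter}, Brazitikos and Pandis \cite{BP}, and Brazitikos, Tang, and Tkocz \cite{BTT} concern real vectors, and hence Hermitian matrices. In contrast, the extremal matrices for our lower bound are nilpotent when $p>2$. We deduce that bound from a comparison between real and complex Gaussian moments due to Chen, Chewi, Lu, and Zhang \cite{CCLZ}. We prove the comparison here in a form that also yields the equality cases.

The second theorem solves \cite[Problem~1]{ACGV}.

\begin{theorem}\label{Theorem:Product}
For real $p\geq2$ and $A,B\in\M_n(\C)$,
\begin{equation}\label{eq:Product}
\cnorm{AB}_p\leq\binom{p}{p/2}^{2/p}\cnorm{A}_p\,\cnorm{B}_p .
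\end{equation}
For nonzero $A$ and $B$, equality holds if and only if $A$ has rank one and trace zero and $B$ is a scalar multiple of $A^*$. Thus, for each $n\geq2$ and $c>0$, the norm $c\cnorm{\cdot}_p$ is submultiplicative on $\M_n(\C)$ if and only if $c\geq\beta_p^{2/p}$.
\end{theorem}

Bouthat \cite{Bouthat} proved that some constant independent of $n$ exists. As far as we know, the best one had been found only for $p=2$ \cite{ACGV,Bouthat}.

\begin{example}
For $p=2,4,6$, the best constants are $2$, $\sqrt6$, and $\sqrt[3]{20}$. The integral formula for $\beta_p$ shows that $\beta_p^{2/p}$ increases to $4$. Therefore $4\cnorm{\cdot}_p$ is submultiplicative for all $p\geq2$ and all $n$, and no smaller number has this property.
\end{example}

The third theorem improves the triangle inequality. For $\mathcal V=\Her_n(\C)$ or $\mathcal V=\M_n(\C)$, let $\delta_p(\mathcal V)$ be the largest $\delta$ such that
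\begin{equation}\label{eq:Parallelogram}
\cnorm{A+B}_p^2+\delta\,\cnorm{A-B}_p^2\leq2\cnorm{A}_p^2+2\cnorm{B}_p^2
\qquad\text{for all }A,B\in\mathcal V .
\end{equation}
The triangle inequality amounts to \eqref{eq:Parallelogram} with $\delta=0$. A norm for which one can take $\delta>0$ is called \emph{$2$-uniformly convex} \cite{BCL}.

\begin{theorem}\label{Theorem:Convex}
There is an absolute constant $c>0$ such that, for all real $p\geq2$ and all $n\geq2$,
\[
\frac cp\leq\delta_p\big(\Her_n(\C)\big)\leq\frac{p+2}{p^2}
\qquad\text{and}\qquad
\frac c{p^2}\leq\delta_p\big(\M_n(\C)\big)\leq\frac{2}{p(p-1)} .
\]
\end{theorem}

In particular, the midpoint of two unit vectors at distance $\varepsilon$ has norm at most $1-\delta_p\varepsilon^2/8$. The embedding \eqref{eq:Def} into $L^p$ and Clarkson's inequality \cite{Clarkson} give a gain of order $\varepsilon^p$ only. Indeed, for $p>2$, neither $L^p$ nor the Schatten $p$-norm on $\M_2(\C)$ is $2$-uniformly convex. A different strengthening of the triangle inequality, for ratios of CHS polynomials in nonnegative variables, was recently proved by Sra \cite{Sra}.

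Theorems \ref{Theorem:Singular}, \ref{Theorem:Product}, and \ref{Theorem:Convex} are proved in Sections \ref{Section:Singular}, \ref{Section:Product}, and \ref{Section:Convex}. Section \ref{Section:Properties} gives some consequences, including a dimension-free lower bound for the Hessian of $h_d$. Section \ref{Section:Open} lists what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{Theorem:Singular}}\label{Section:Singular}

In this section and the next, $k=p/2\geq1$; it need not be an integer.

\subsection{Real and complex Gaussian vectors}
Let $\partial_j$ and $\bar\partial_j$ be the Wirtinger derivatives on $\C^N$, and put $D=\sum_j\partial_j^2$ and $\bar D=\sum_j\bar\partial_j^2$. The inequality in the following lemma is the limiting circular case of \cite[Prop.~4.4]{CCLZ}, and we make no claim to it. We give a proof because we also need the condition for equality.

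\begin{lemma}\label{Lemma:Gauss}
Let $P$ be a homogeneous polynomial on $\C^N$ with complex coefficients, and let $\vec g,\vec g'$ be independent standard Gaussian vectors in $\R^N$. Then
\[
\E|P(\vec g)|^{p}\geq\E\big|P\big((\vec g+i\vec g')/\sqrt2\big)\big|^{p}.
\]
If equality holds, then $P\cdot DP+(k-1)G$ vanishes identically, where $G=\sum_j(\partial_jP)^2$.
\end{lemma}

\begin{proof}
We may assume that $P\neq0$. For $\rho=re^{2i\theta}$ with $0\leq r\leq1$, let
\[
\vec Z_\rho=e^{i\theta}\Big(\sqrt{\tfrac{1+r}2}\,\vec g+i\sqrt{\tfrac{1-r}2}\,\vec g'\Big).
\]
Its coordinates $Z_j$ are independent, with $\E|Z_j|^2=1$ and $\E Z_j^2=\rho$. Hence
\[
\E\exp\Big(i\sum_j(\eta_jZ_j+\bar\eta_j\bar Z_j)\Big)
=\exp\Big(-|\vec\eta|^2-\frac\rho2\sum_j\eta_j^2-\frac{\bar\rho}2\sum_j\bar\eta_j^2\Big)
\]
for $\vec\eta\in\C^N$. If $|\rho|<1$, then $\vec Z_\rho$ has a positive Gaussian density $\gamma_\rho$ on $\C^N$. It is smooth in $\rho$, and its derivatives decay rapidly, locally uniformly in $\rho$. Comparing Fourier transforms shows that $\partial_\rho\gamma_\rho=\frac12D\gamma_\rho$ and $\partial_{\bar\rho}\gamma_\rho=\frac12\bar D\gamma_\rho$. Let $\Phi:\C^N\to\R$ be smooth, with all derivatives of polynomial growth, and let $U(\rho)=\E\Phi(\vec Z_\rho)$. Integration by parts gives
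\begin{equation}\label{eq:Laplace}
\Delta U(\rho)=4\partial_\rho\partial_{\bar\rho}U(\rho)=\E\big[(\bar DD\Phi)(\vec Z_\rho)\big]\qquad\text{for }|\rho|<1 .
\end{equation}

Fix $\varepsilon>0$. We take $\Phi=f\circ P$, where $f(\zeta)=\varphi_\varepsilon(|\zeta|^2)$ and
\[
\varphi_\varepsilon(0)=0,\qquad \varphi_\varepsilon'(t)=k^2\int_0^1(st+\varepsilon)^{k-1}\,ds .
\]
This $\Phi$ is smooth with derivatives of polynomial growth, and $\varphi_\varepsilon(t)$ decreases to $t^k$ as $\varepsilon\downarrow0$. The function $\omega=f_{\zeta\bar\zeta}$ equals $(t\varphi_\varepsilon'(t))'$ at $t=|\zeta|^2$, so
\[
\omega=k^2(|\zeta|^2+\varepsilon)^{k-1},\qquad
\frac{\omega_\zeta}{\omega}=\frac{(k-1)\bar\zeta}{|\zeta|^2+\varepsilon},\qquad
(\log\omega)_{\zeta\bar\zeta}=\frac{(k-1)\varepsilon}{(|\zeta|^2+\varepsilon)^2}\geq0 .
\]
Since $P$ is holomorphic, $D\Phi=f_\zeta\,DP+f_{\zeta\zeta}\,G$, where the derivatives of $f$ are evaluated at $P$. Since $DP$ and $G$ are holomorphic too,
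\begin{align}
\bar DD\Phi
&=\omega|DP|^2+2\Re\big(\omega_\zeta\,G\,\overline{DP}\big)+\omega_{\zeta\bar\zeta}|G|^2\notag\\
&=\omega\Big|DP+\frac{\omega_\zeta}{\omega}G\Big|^2+\omega\,(\log\omega)_{\zeta\bar\zeta}\,|G|^2\notag\\
&\geq k^2(|P|^2+\varepsilon)^{k-1}\Big|DP+\frac{(k-1)\bar PG}{|P|^2+\varepsilon}\Big|^2 .\label{eq:Square}
\end{align}
Thus $\Delta U\geq0$. The homogeneity of $P$ makes $U$ radial, and therefore
\[
U(r)-U(0)=\int_0^r\Delta U(t)\,t\log(r/t)\,dt\qquad\text{for }0<r<1 .
\]
This extends to $r=1$, by dominated convergence on the left and monotone convergence on the right. Insert \eqref{eq:Laplace} and \eqref{eq:Square}, and let $\varepsilon\downarrow0$. For $t<1$ we have $P(\vec Z_t)\neq0$ almost surely, so Fatou's lemma yields
\begin{align*}
&\E|P(\vec Z_1)|^p-\E|P(\vec Z_0)|^p\\
&\qquad\geq k^2\int_0^1\E\Big[\Big(|P|^{p-4}\,\big|P\cdot DP+(k-1)G\big|^2\Big)(\vec Z_t)\Big]\,t\log(1/t)\,dt .
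\end{align*}
Both assertions follow, since $\gamma_t>0$ for $t<1$.
\end{proof}

\subsection{Decoupling}
Apply Lemma \ref{Lemma:Gauss} on $\C^{2n}$ to
\[
P(\vec x,\vec y)=\vec v^{\mathsf T}A\vec u,\qquad\text{where}\qquad
\vec u=\frac{\vec x+i\vec y}{\sqrt2},\quad \vec v=\frac{\vec x-i\vec y}{\sqrt2}.
\]
If $(\vec x,\vec y)$ is a standard real Gaussian vector, then $P$ has the law of $Q_A$. If $(\vec x,\vec y)$ is a standard complex Gaussian vector, then so is $(\vec u,\vec v)$, because the change of variables is unitary. In that case, conditionally on $\vec u$, the variable $P$ is $|A\vec u|$ times a standard complex Gaussian scalar. Hence
\begin{equation}\label{eq:Decouple}
\E|Q_A|^p\geq\Gamma(k+1)\,\E|A\vec z|^p .
\end{equation}
Now $|A\vec z|^2$ has the law of $\sum_js_j(A)^2\xi_j$, so the right side is $\Gamma(k+1)^2\hh_k(\vec s(A)^2)$. Division by $\Gamma(p+1)$ gives the first inequality in \eqref{eq:Singular}.

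For $p=2$, the equality case follows from $\E|Q_A|^2=\fnorm{A}^2+|\tr A|^2$. Let $p>2$. In the new variables, $D=2\sum_j\partial_{u_j}\partial_{v_j}$ and $G=2\sum_j(\partial_{u_j}P)(\partial_{v_j}P)$. Thus $DP=2\tr A$ and $G=2\vec v^{\mathsf T}A^2\vec u$, and equality in \eqref{eq:Decouple} forces
\[
(\tr A)A+(k-1)A^2=0 .
\]
Every nonzero eigenvalue of $A$ then equals $-(\tr A)/(k-1)$. If there are $m$ of them, counted with multiplicity, then $\tr A=-m(\tr A)/(k-1)$. Hence $\tr A=0$, and so $A^2=0$.

Conversely, suppose that $A^2=0$, and let $\Pi$ be the orthogonal projection onto the range of $A$. Then $A\vec z=A(I-\Pi)\vec z$ is independent of $\Pi\vec z$, and $Q_A=\inner{A\vec z,\Pi\vec z}$. Conditioning on $(I-\Pi)\vec z$ gives equality in \eqref{eq:Decouple}.

\subsection{Conclusion}
Let $A=\sum_js_j\vec u_j\vec v_j^*$ be a singular value decomposition. Then
\[
|Q_A|\leq\frac12\sum_js_j|\inner{\vec z,\vec u_j}|^2+\frac12\sum_js_j|\inner{\vec z,\vec v_j}|^2 .
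\]
Each of the two sums has the law of $\sum_js_j\xi_j$, so Minkowski's inequality gives the second inequality in \eqref{eq:Singular}. It is an equality when $\vec\lambda(A)=\vec s(A)$ and $A$ is Hermitian.

Each $\hh_r$ is nondecreasing in every coordinate on $[0,\infty)^n$. Moreover, $\hh_r(1,0,\ldots,0)=1$ and $\hh_r(1,\ldots,1)=\binom{n+r-1}{r}$. Thus \eqref{eq:Singular} implies \eqref{eq:Operator}. The two constants are attained at the matrix unit $\vec e_1\vec e_2^*$ and at $I$, respectively. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{Theorem:Product}}\label{Section:Product}

\subsection{A moment inequality}
The next lemma is a case of a classical inequality for distributions with increasing hazard rate \cite{BMP}. We recall the argument in order to record when equality holds.

\begin{lemma}\label{Lemma:Moment}
If $\vec a\in[0,\infty)^n$ is nonzero, then $\hh_{2k}(\vec a)\leq\hh_k(\vec a)^2$, with equality if and only if $\vec a$ has exactly one nonzero entry.
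\end{lemma}

\begin{proof}
Scale $\vec a$ so that $\hh_k(\vec a)=1$. Let $S=\sum_ja_j\xi_j$ and $F(t)=\mathbb P(S>t)$. Marginals of log-concave functions are log-concave \cite{Prekopa}, so $F$ is log-concave. Since $F(0)=1$, the function $t^{-1}\log F(t)$ is nonincreasing on $(0,\infty)$. Our normalization says that
\[
\int_0^\infty t^{k-1}\big(F(t)-e^{-t}\big)\,dt=0 .
\]
Unless $F(t)=e^{-t}$ for all $t>0$, the difference therefore takes both signs. In that case there is a $t_0>0$ such that it is nonnegative on $(0,t_0)$ and nonpositive on $(t_0,\infty)$, and
\[
\E S^{2k}-\Gamma(2k+1)=2k\int_0^\infty(t^k-t_0^k)\,t^{k-1}\big(F(t)-e^{-t}\big)\,dt<0 .
\]
So the inequality holds, with equality exactly when $S$ is exponential. Since $\E e^{-tS}=\prod_j(1+a_jt)^{-1}$, this happens exactly when one $a_j$ is nonzero and the others vanish.
\end{proof}

\subsection{Conclusion}
We have $Q_{AB}=\inner{B\vec z,A^*\vec z}$. Apply the Cauchy--Schwarz inequality twice, then Lemma \ref{Lemma:Moment}, and then Theorem \ref{Theorem:Singular}:
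\begin{equation}\label{eq:Chain}
\begin{split}
\cnorm{AB}_p^p
&\leq\frac{\E\big[|A^*\vec z|^p\,|B\vec z|^p\big]}{\Gamma(p+1)}
\leq\hh_p\big(\vec s(A)^2\big)^{1/2}\,\hh_p\big(\vec s(B)^2\big)^{1/2}\\
&\leq\hh_k\big(\vec s(A)^2\big)\,\hh_k\big(\vec s(B)^2\big)
\leq\beta_p^2\,\cnorm{A}_p^p\,\cnorm{B}_p^p .
\end{split}
\end{equation}
This is \eqref{eq:Product}.

Suppose that $A,B\neq0$ and that all four inequalities are equalities. The third shows that $A=\vec u\vec v^*$ and $B=\vec x\vec y^*$ have rank one. The fourth shows that $\tr A=0$. Since
\[
|Q_{AB}|=|\inner{\vec x,\vec v}|\,|\inner{\vec z,\vec u}|\,|\inner{\vec z,\vec y}|,
\]
the first shows that $\vec x$ is parallel to $\vec v$. The second shows that $|\inner{\cdot,\vec u}|$ and $|\inner{\cdot,\vec y}|$ are proportional, so $\vec y$ is parallel to $\vec u$. Hence $B$ is a multiple of $A^*$.

Conversely, let $A=\vec u\vec v^*$ with $\vec u,\vec v$ orthonormal. Theorem \ref{Theorem:Singular} gives $\cnorm{A}_p=\cnorm{A^*}_p=\beta_p^{-1/p}$ and $\cnorm{AA^*}_p=1$, so equality holds for $B=A^*$. Such matrices exist whenever $n\geq2$. \qed

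\begin{remark}\label{Remark:Small}
The lower bound in \eqref{eq:Singular} fails for every $p\in[1,2)$. Take $A=(2m)^{-1/2}\diag(I_m,-I_m)$ and let $m\to\infty$. The left side of \eqref{eq:Decouple} tends to $\E|g|^p$, where $g$ is a standard real Gaussian variable. The right side tends to $\E\big(\frac12(g^2+g'^2)\big)^{p/2}$, where $g'$ is an independent copy, and this is larger by strict concavity. Inequality \eqref{eq:Product} fails for $p=1$: if $A=\diag(1,-1)$, then $\cnorm{A}_1=1$ and $\cnorm{A^2}_1=2>16/\pi^2=\beta_1^2$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{Theorem:Convex}}\label{Section:Convex}

The second derivative of $\cnorm{A+tB}_p^p$ at $t=0$ is controlled by $\E\big[|Q_A|^{p-2}|Q_B|^2\big]$. The main step is to show that the weight $|Q_A|^{p-2}$ cannot concentrate where $Q_B$ is small, however large $p$ and $n$ are.

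\subsection{A weighted second moment}

\begin{lemma}\label{Lemma:Weighted}
For real $q\geq2$ and $A,B\in\M_n(\C)$,
\[
\E\big[|Q_A|^q|Q_B|^2\big]\geq\tfrac1{91}\,\fnorm{B}^2\,\E|Q_A|^q .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Average}, it suffices to treat Hermitian $A$. If $B=B_1+iB_2$ with $B_1,B_2$ Hermitian, then $|Q_B|^2=Q_{B_1}^2+Q_{B_2}^2$ and $\fnorm B^2=\fnorm{B_1}^2+\fnorm{B_2}^2$. So we may take $B=[b_{ij}]$ Hermitian as well. By unitary invariance, we may assume that $A=\diag(\vec a)$, and that $\vec a\neq\vec0$. Put
\[
S=Q_A=\sum_ja_j\xi_j\qquad\text{and}\qquad T=|A\vec z|^2=\sum_ja_j^2\xi_j .
\]

\medskip\noindent\textsc{Lower moments}.
Use \eqref{eq:Decouple} with exponent $q$, the bound $T\geq a_j^2\xi_j$, and the estimate $\Gamma(r+1)\geq(r/e)^r$. These give
\[
\norm{S}_q^2\geq\frac q{2e}\norm{T}_{q/2}\geq\Big(\frac q{2e}\Big)^2a_j^2 .
\]
Since $2e<6$, H\"older's inequality yields
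\begin{equation}\label{eq:Plain}
q|a_j|\,\E|S|^{q-1}\leq6\,\E|S|^q
\qquad\text{and}\qquad
q\,\E\big[T|S|^{q-2}\big]\leq6\,\E|S|^q .
\end{equation}
These bounds hold for real vectors $\vec a$ of any length. Now $te^{-t}$ is the density of a sum of two independent standard exponentials. Inserting a factor $\xi_j$ in the expectation of a function of $(S,T)$ thus has the same effect as appending a second copy of $a_j$ to $\vec a$. (This device goes back to Hunter \cite{Hunter}; see also \cite{BTT}.) Applying \eqref{eq:Plain} to the longer vector, we obtain
\begin{equation}\label{eq:Biased}
\begin{split}
q|a_j|\,\E\big[\xi_j|S|^{q-1}\big]&\leq6\,\E\big[\xi_j|S|^q\big],\\
q\,\E\big[\xi_jT|S|^{q-2}\big]&\leq6\,\E\big[\xi_j|S|^q\big].
\end{split}
\end{equation}

Let $F$ be a $C^1$ function of $\xi_1,\ldots,\xi_n$ such that $F$ and its gradient grow at most polynomially. Integration by parts gives
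\begin{equation}\label{eq:Parts}
\E[(\xi_j-1)F]=\E\big[\xi_j\,\partial F/\partial\xi_j\big].
\end{equation}
For $F=|S|^q$, this and \eqref{eq:Biased} show that
\[
\E\big[\xi_j|S|^q\big]-\E|S|^q=qa_j\E\big[\xi_jS|S|^{q-2}\big]\geq-6\,\E\big[\xi_j|S|^q\big].
\]
The same holds for the vector $(\vec a,a_i)$. Consequently,
\begin{equation}\label{eq:Seven}
\E\big[\xi_j|S|^q\big]\geq\tfrac17\,\E|S|^q,
\qquad
\E\big[\xi_i\xi_j|S|^q\big]\geq\tfrac17\,\E\big[\xi_i|S|^q\big]\geq\tfrac1{49}\,\E|S|^q
\end{equation}
for $i\neq j$.

\medskip\noindent\textsc{The diagonal of $B$}.
We adapt the proof of the Cram\'er--Rao inequality to the weight $|S|^q$. Write $b_j=b_{jj}$ and
\begin{gather*}
V=\sum_jb_j\xi_j,\qquad V_0=V-\tr B,\qquad W=\sum_jb_j^2\xi_j,\\
R=\sum_ja_jb_j\xi_j,\qquad R'=\sum_ja_jb_j^2\xi_j .
\end{gather*}
The derivation $L=\sum_jb_j\xi_j\,\partial/\partial\xi_j$ satisfies $LS=R$, $LR=R'$, and $LV=LV_0=W$. By \eqref{eq:Parts}, we have $\E[V_0F]=\E[LF]$. Let
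\[
\II=\E\big[W|S|^q\big]\qquad\text{and}\qquad\JJ=\E\big[V_0RS|S|^{q-2}\big].
\]
The functions $V|S|^q$, $V_0|S|^q$, and $RS|S|^{q-2}$ are $C^1$ because $q\geq2$. Taking them in turn for $F$ gives
\begin{align*}
\E\big[V_0V|S|^q\big]&=\II+q\,\E\big[VRS|S|^{q-2}\big],\\
\E\big[V_0^2|S|^q\big]&=\II+q\JJ,\\
\JJ&=\E\big[R'S|S|^{q-2}\big]+(q-1)\,\E\big[R^2|S|^{q-2}\big].
\end{align*}
Let $\sigma=V_0-qR/S$, which is defined almost surely. The first identity says that $\E[V\sigma|S|^q]=\II$. The other two give
\begin{align*}
\E\big[\sigma^2|S|^q\big]
&=\II-q\JJ+q^2\,\E\big[R^2|S|^{q-2}\big]\\
&=\II-q\,\E\big[R'S|S|^{q-2}\big]+q\,\E\big[R^2|S|^{q-2}\big].
\end{align*}
We have $|R'|\leq\sum_jb_j^2|a_j|\xi_j$ and $R^2\leq WT$. Multiplying \eqref{eq:Biased} by $b_j^2$ and summing over $j$ shows that each of the last two terms is at most $6\II$. Hence
\[
\II^2\leq\E\big[V^2|S|^q\big]\,\E\big[\sigma^2|S|^q\big]\leq13\,\II\,\E\big[V^2|S|^q\big].
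\]
Together with \eqref{eq:Seven}, this yields
\begin{equation}\label{eq:Diagonal}
\E\big[V^2|S|^q\big]\geq\frac{\II}{13}\geq\frac1{91}\Big(\sum_jb_j^2\Big)\E|S|^q .
\end{equation}

\medskip\noindent\textsc{The remaining entries}.
Given $\xi_1,\ldots,\xi_n$, the arguments of $z_1,\ldots,z_n$ are independent and uniform. Therefore
\[
\E\big[Q_B^2\mid\xi_1,\ldots,\xi_n\big]=V^2+\sum_{i\neq j}|b_{ij}|^2\xi_i\xi_j .
\]
Multiply by $|S|^q$, take expectations, and apply \eqref{eq:Diagonal} and \eqref{eq:Seven}.
\end{proof}

\subsection{A reverse H\"older inequality}
Nelson's hypercontractivity theorem \cite{Nelson} implies that $\norm{X}_r\leq\frac{r-1}{s-1}\norm{X}_s$ whenever $1<s\leq r<\infty$ and $X$ belongs to the second Wiener chaos. This applies to $Q_A-\tr A$, whose $L^2$ norm is $\fnorm A$. Since $|\tr A|=|\E Q_A|\leq\norm{Q_A}_p$, it follows that
\begin{equation}\label{eq:Hyper}
\norm{Q_A-\tr A}_p\leq p\fnorm{A}
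\qquad\text{and}\qquad
\norm{Q_A}_{2p}\leq7\norm{Q_A}_p
\qquad\text{for }p\geq2 .
\end{equation}

\begin{lemma}\label{Lemma:Reverse}
There is an absolute constant $C\geq1$ such that, for real $p\geq2$ and nonzero $A,B\in\M_n(\C)$,
\[
\norm{Q_A}_p^{p-2}\,\norm{Q_B}_p^2\leq Cp^2\,\E\big[|Q_A|^{p-2}|Q_B|^2\big].
\]
\end{lemma}

\begin{proof}
Let $X=Q_A$ and $Y=Q_B$. Suppose first that $p\geq4$, and normalize so that $\norm X_p=1$. The function $\ell(r)=\log\E|X|^r$ is convex and vanishes at $p$. By \eqref{eq:Hyper},
\[
-\tfrac12\ell(p-2)\leq\tfrac1p\ell(2p)\leq2\log7 ,
\]
so $\E|X|^{p-2}\geq7^{-4}$. Consider the seminorm $N(F)=(\E[|X|^{p-2}|F|^2])^{1/2}$. It satisfies $N(1)\geq1/49$ and, by H\"older's inequality, $N(F)\leq\norm F_p$. Lemma \ref{Lemma:Weighted} with $q=p-2$ gives $\fnorm B\leq490\,N(Y)$. Moreover,
\[
\tfrac1{49}|\tr B|\leq N(Y)+N(Y-\tr B)\leq N(Y)+p\fnorm B .
\]
Hence
\[
\norm Y_p\leq|\tr B|+p\fnorm B\leq49N(Y)+50p\fnorm B\leq25000\,p\,N(Y),
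\]
as required.

Now suppose that $2\leq p<4$, and normalize so that $\norm X_4=\norm Y_4=1$. The case $p=4$ gives $\E|XY|^2\geq10^{-10}$. By the Cauchy--Schwarz inequality,
\[
10^{-20}\leq\E\big[|X|^{p-2}|Y|^2\big]\,\E\big[|X|^{6-p}|Y|^2\big].
\]
The last factor is at most $\norm X_8^{6-p}\norm Y_8^2\leq7^6$, by H\"older's inequality and \eqref{eq:Hyper}. Since $\norm X_p\leq1$ and $\norm Y_p\leq1$, the lemma follows.
\end{proof}

\subsection{Conclusion}
For $X=Q_A$ and $Y=Q_B$, let $\psi(t)=\norm{X+tY}_p^2$. Substituting $A+B$ and $A-B$ for $A$ and $B$ shows that \eqref{eq:Parallelogram} is equivalent to
\begin{equation}\label{eq:Psi}
\psi(1)+\psi(-1)-2\psi(0)\geq2\delta\norm Y_p^2\qquad\text{for all }A,B\in\mathcal V .
\end{equation}
If $A$ and $B$ are linearly dependent over $\R$, this holds for every $\delta\leq1$. Assume that they are independent. Then $\psi$ is positive, and it is $C^2$ because $p\geq2$.

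Let $\kappa=p-1$ if $\mathcal V=\Her_n(\C)$, and $\kappa=1$ if $\mathcal V=\M_n(\C)$. Multiplying $X$ by a positive number does not change $\psi''(0)$, so we compute this derivative with $\norm X_p=1$. Put
\[
s=\Re\E\big[|X|^{p-2}\bar XY\big],\qquad Y_0=Y-sX=Q_{B-sA},\qquad F(\tau)=\E|X+\tau Y_0|^p .
\]
Then $F(0)=1$ and $F'(0)=0$, and $\psi(t)=(1+st)^2F\big(t/(1+st)\big)^{2/p}$ for small $t$. Thus $\frac12\psi''(0)=s^2+\frac1pF''(0)$, that is,
\begin{equation}\label{eq:Second}
\tfrac12\psi''(0)=s^2+\E\big[|X|^{p-2}|Y_0|^2\big]+(p-2)\,\E\big[|X|^{p-4}\big(\Re(\bar XY_0)\big)^2\big].
\end{equation}
In the Hermitian case $X$ and $Y_0$ are real, and the two expectations are equal. In either case, Lemma \ref{Lemma:Reverse} and the bound $\kappa\leq Cp^2$ give
\[
\psi''(0)\geq2s^2+\frac{2\kappa}{Cp^2}\norm{Y_0}_p^2
\geq\frac{\kappa}{Cp^2}\big(|s|+\norm{Y_0}_p\big)^2
\geq\frac{\kappa}{Cp^2}\norm Y_p^2 .
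\]
Replacing $A$ by $A+tB$ gives the same lower bound for $\psi''(t)$ at every $t$. The left side of \eqref{eq:Psi} equals $\int_{-1}^1(1-|t|)\psi''(t)\,dt$, so $\delta_p(\mathcal V)\geq\kappa/(2Cp^2)$. This proves both lower bounds, with $c=1/(4C)$.

For the upper bounds, replace $B$ by $tB$ in \eqref{eq:Psi} and let $t\to0$. This shows that $\delta_p(\mathcal V)\norm Y_p^2\leq\frac12\psi''(0)$. Let $\mu=\Gamma(p+1)^{1/p}$ and $X=\xi_1/\mu$. The variables $X$, $\xi_2/\mu$, and $i\xi_2/\mu$ have $L^p$ norm one and come from diagonal matrices, the first two of which are Hermitian. For $Y=i\xi_2/\mu$ we have $s=0$, and \eqref{eq:Second} equals
\[
\frac{\E[\xi_1^{p-2}\xi_2^2]}{\Gamma(p+1)}=\frac2{p(p-1)} .
\]
For $Y=\xi_2/\mu$ we have $s=1/p$, and \eqref{eq:Second} equals
\[
\frac1{p^2}+(p-1)\Big(\frac2{p(p-1)}-\frac1{p^2}\Big)=\frac{p+2}{p^2} .
\]
These are the two upper bounds. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
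\section{Further properties}\label{Section:Properties}

\subsection{Hessians of CHS polynomials}
The convexity of $h_d$ for even $d$ was obtained in \cite{ACGV}. Lemma \ref{Lemma:Weighted} strengthens it, with a constant that depends on neither the degree nor the number of variables.

\begin{corollary}\label{Corollary:Hessian}
For even $d\geq4$ and $\vec x\in\R^n$, the matrix $\nabla^2h_d(\vec x)-\frac1{91}h_{d-2}(\vec x)I$ is positive semidefinite.
\end{corollary}

\begin{proof}
Let $A=\diag(\vec x)$ and $B=\diag(\vec b)$ with $\vec b\in\R^n$. Differentiating $d!\,h_d(\vec x+t\vec b)=\E(Q_A+tQ_B)^d$ twice gives
\[
\inner{\nabla^2h_d(\vec x)\vec b,\vec b}=\frac{\E[Q_A^{d-2}Q_B^2]}{(d-2)!}\geq\frac{|\vec b|^2}{91}\,h_{d-2}(\vec x).\qedhere
\]
\end{proof}

\begin{example}\label{Example:Quarter}
The constant $\frac1{91}$ cannot be raised above $\frac14$. Let $\vec x=(1,a,a)$ with $|a|<1$, and $\vec b=(0,1,-1)$. From $\sum_dh_d(\vec x)w^d=\prod_j(1-x_jw)^{-1}$ we find that
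\[
\frac{\inner{\nabla^2h_d(\vec x)\vec b,\vec b}}{|\vec b|^2h_{d-2}(\vec x)}=\frac{h_{d-2}(1,a,a,a,a)}{h_{d-2}(1,a,a)}\longrightarrow\frac1{(1-a)^2}
\qquad\text{as }d\to\infty .
\]
Now let $a\to-1$.
\end{example}

\subsection{Longer products}
Iterating Theorem \ref{Theorem:Product} gives the constant $\beta_p^{2(m-1)/p}$ for $m$ factors. The best constant is smaller when $m\geq3$.

\begin{corollary}
For real $p\geq2$, $m\geq2$, and $A_1,\ldots,A_m\in\M_n(\C)$,
\[
\cnorm{A_1\cdots A_m}_p\leq\beta_p^{m/p}\,\cnorm{A_1}_p\cdots\cnorm{A_m}_p .
\]
The constant is attained whenever $n\geq3$.
\end{corollary}

\begin{proof}
We have $|Q_{A_1\cdots A_m}|\leq|A_1^*\vec z|\,|A_m\vec z|\prod_{1<j<m}\onorm{A_j}$. Use \eqref{eq:Chain} for the two outer factors and \eqref{eq:Operator} for the others. For equality, choose $i_1,\ldots,i_{m+1}\in\{1,2,3\}$ with $i_j\neq i_{j+1}$ and $i_{m+1}=i_1$, and let $A_j=\vec e_{i_j}\vec e_{i_{j+1}}^*$.
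\end{proof}

\subsection{Coefficients of the trace polynomial}
The remaining question of \cite{ACGV}, Problem~3 there, asks what the coefficients of the trace polynomial $d!\,\cnorm{A}_d^d$ count. This is a routine consequence of \eqref{eq:Def} and Wick's formula
\[
\E[Q_{A_1}\cdots Q_{A_d}]=\sum_{\pi\in S_d}\ \prod_{\text{cycles }(j_1\cdots j_r)\text{ of }\pi}\tr(A_{j_1}\cdots A_{j_r}).
\]
Let $d=2k$ be even, and take $A_j=A$ for $j\leq k$ and $A_j=A^*$ for $j>k$. Each cycle spells a cyclic word $w$ in $A$ and $A^*$. The coefficient of $\prod_w(\tr w)^{m_w}$ is the number of permutations in which each $w$ is spelled by exactly $m_w$ cycles. If both letters occur $k$ times in total, these permutations form one orbit under conjugation by $S_k\times S_k$. An element of the stabilizer permutes the cycles that spell the same word and rotates them. The coefficient is therefore
\[
\frac{(k!)^2}{\prod_wm_w!\,r_w^{m_w}},
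\]
where $r_w$ is the number of rotations that fix $w$. For instance, when $d=6$, the terms $\tr\big((A^*A)^3\big)$ and $\tr(A^3)\tr(A^{*3})$ have coefficients $36/3=12$ and $36/9=4$, in agreement with \cite{ACGV}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open questions}\label{Section:Open}

The constants in Theorems \ref{Theorem:Singular} and \ref{Theorem:Product} are exact. Theorem \ref{Theorem:Convex} determines only the order of magnitude, and the value of $c$ that our proof provides is very small.

\begin{problem}
Determine $\inf_n\delta_p(\Her_n(\C))$ and $\inf_n\delta_p(\M_n(\C))$ for $p>2$.
\end{problem}

\begin{problem}
Find the best constant in Corollary \ref{Corollary:Hessian}. By Example \ref{Example:Quarter}, it lies between $\frac1{91}$ and $\frac14$.
\end{problem}

\begin{problem}
Find the best dimension-free constant in \eqref{eq:Product} for $1\leq p<2$. By Remark \ref{Remark:Small}, it exceeds $\beta_p^{2/p}$ when $p$ is close to $1$.
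\end{problem}

\end{document}
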